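\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Dispersion generalized Benjamin-Ono equations below $L^2(\T)$]{Global well-posedness of dispersion generalized Benjamin-Ono equations on the circle in negative Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $1<a<2$ the equation $\partial_tu+\partial_xD_x^au=u\partial_xu$ is shown to be globally well-posed in $H^s(\T)$ for $s\geq(1-a)/2$, with real analytic dependence on data of vanishing mean. The range is optimal for this conclusion: for $s<(1-a)/2$ the dependence is not uniformly continuous on bounded sets. For $s<-a/2$ norm inflation occurs.
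\end{abstract}
\maketitle

\section{Introduction}

We study real-valued solutions to the Cauchy problem
\begin{equation}\label{eq:dgBO}
\left\{\begin{array}{cl}
\partial_tu+\partial_xD_x^au&=u\partial_xu,\quad(t,x)\in\R\times\T,\\
u(0)&=u_0\in H^s(\T),
\end{array}\right.
\end{equation}
where $\T=\R/(2\pi\Z)$, $D_x=|\partial_x|$ and $1<a<2$.

We call \eqref{eq:dgBO} globally well-posed in $H^s$ if smooth data have global smooth solutions and, for every $T_*>0$, the data-to-solution mapping $S_{T_*}$ extends continuously to a mapping $H^s\to C([-T_*,T_*],H^s)$. This is the global version of the notion in \cite{Schippa}. The mean is conserved, and it is removed by writing $u(t,x)=c+v(t,x+ct)$. The subspace of data with vanishing mean is denoted by $H^s_0$.

The two limiting cases are well understood. For the Benjamin-Ono equation ($a=1$), Molinet \cite{Molinet2008} proved global well-posedness in $L^2(\T)$, with analytic dependence on data of fixed mean. He used the gauge transform of Tao \cite{Tao2004}. For the Korteweg-de Vries equation ($a=2$), the works \cite{Bourgain,KPV1996,CKSTT} give global well-posedness for $s\geq-1/2$, and uniform continuity fails below this regularity \cite{CCT}. By complete integrability, continuous flows exist for $s>-1/2$ if $a=1$ \cite{GKT} and for $s\geq-1$ if $a=2$ \cite{KT}.

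For $1<a<2$ on the real line, Herr, Ionescu, Kenig and Koch \cite{HIKK} proved global well-posedness in $L^2(\R)$. Ai and Liu \cite{AiLiu} obtained local well-posedness for $s>\frac34(1-a)$. Unconditional uniqueness in $L^2(\R)$ for $a>55/38$ is due to Molinet and Zhu \cite{MZ}.

On the circle, Molinet and Vento \cite{MV} proved local well-posedness for $s\geq1-a/2$. The best result known to us is that of Schippa \cite{Schippa}: local well-posedness for $s>3/2-a$ if $a\leq3/2$, and global well-posedness in $L^2(\T)$ if $a>3/2$. We prove the following.

\begin{theorem}\label{thm:main}
Let $1<a<2$ and $s\geq(1-a)/2$. Then \eqref{eq:dgBO} is globally well-posed in $H^s(\T)$. For every $T_*>0$ the mapping $S_{T_*}:H_0^s\to C([-T_*,T_*],H_0^s)$ is real analytic, and Lipschitz continuous on bounded sets.
\end{theorem}

In particular, \eqref{eq:dgBO} is globally well-posed in $L^2(\T)$ for every $1<a<2$. The index $(1-a)/2$ joins the thresholds $0$ and $-1/2$ of \cite{Molinet2008} and \cite{CKSTT}. It cannot be lowered in the second assertion of the theorem.

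\begin{theorem}\label{thm:ill}
Let $1<a<2$ and $T_*,R>0$.
\begin{enumerate}
\item[(i)] If $s<(1-a)/2$, then $S_{T_*}$ is not uniformly continuous from the set $\{u_0\in H^\infty_0:\|u_0\|_{H^s}\leq R\}$, with the $H^s$-distance, to $C([-T_*,T_*],H^s)$.
\item[(ii)] If $s<-a/2$, then there are smooth solutions $u^{(j)}$ with vanishing mean and times $t_j\to0$ such that $\|u^{(j)}(0)\|_{H^s}\to0$ and $\|u^{(j)}(t_j)\|_{H^s}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether $S_{T_*}$ has a merely continuous extension for $-a/2\leq s<(1-a)/2$. Uniqueness in Theorem \ref{thm:main} is uniqueness among limits of smooth solutions. The analyticity is consistent with Herr's counterexamples \cite{Herr} to the bilinear estimates for Picard iteration, because we do not iterate the Duhamel formula for $u$.
\end{remark}

Let $\cL=\partial_t+\partial_xD_x^a$. The local theory rests on two identities:
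\begin{equation*}
\left\{\begin{array}{rl}
u\partial_xu&=\Pi_uu+F(u)+\cL h(u),\\
(\cL-\Pi_u)\cG_uw&=\cG_u\cL w+R_uw.
\end{array}\right.
\end{equation*}
Here $\Pi_u$ is a paraproduct, $h$ is a normal form correction, $\cG_u$ is a gauge transform, and $F$ and $R_u$ are perturbative. The ansatz $u=\cG_uw+h(u)$ then leads to a contraction.

Frequency dependent gauges were used in \cite{HIKK}, and gauges were combined with normal forms in \cite{IT,AiLiu}. Our paraproduct retains only those space-time frequencies of $u$ whose phase velocity is much smaller than the group velocity of the high frequency wave. Hence the equation for the gauge is solved by division, and $u$ need not be differentiated in time. The other frequencies are controlled by a modulation weight, in the spirit of \cite{BT,Kato}. Since $a>1$, a Taylor polynomial can replace the exponential in the gauge. All nonlinear estimates then follow from pointwise bounds for kernels and the $L^4$-Strichartz estimate. The solutions are globalized by the $I$-method with a cubic correction term, following \cite{CKSTT}.

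Section \ref{sec:spaces} introduces the function spaces, and Section \ref{sec:linear} contains the basic estimates in them. The local theory is developed in Section \ref{sec:gauge}. Theorem \ref{thm:main} is proved in Section \ref{sec:energy} and Theorem \ref{thm:ill} in Section \ref{sec:ill}.

\section{Notation and function spaces}\label{sec:spaces}

We use the following classical facts (cf.\ \cite{ABFS}). Real smooth data have a unique maximal smooth solution, which continues as long as its $H^2$-norm is bounded. It conserves the mean, $\int u^2$ and $\int\frac12|D_x^{a/2}u|^2-\frac16u^3$. Real solutions in $C_tH^2$ are unique.

From now on data and solutions have vanishing mean, and $\|f\|_{H^s}^2=\sum_{n\neq0}|n|^{2s}|f_n|^2$. Set
\[
\gamma=\frac{a-1}2\in\Big(0,\frac12\Big),\qquad\omega(\xi)=\xi|\xi|^a,\qquad Q(u)=\tfrac12\partial_x(u^2).
\]
We write
\[
u(t,x)=\sum_nu_n(t)e^{inx}=\sum_n\int\tilde u(\tau,n)e^{i(t\tau+nx)}d\tau .
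\]
The modulation of $\zeta=(\tau,n)$ is $\sigma=\tau+\omega(n)$, so $\cL$ has symbol $i\sigma$. If $\zeta=\zeta_1+\zeta_2$, then $\sigma=\sigma_1+\sigma_2+\Omega$ with $\Omega=\omega(n)-\omega(n_1)-\omega(n_2)$. Moreover (cf.\ \cite[Lemma~2.1]{MV})
\begin{equation}\label{eq:res}
|\Omega|\sim\max(|n|,|n_1|,|n_2|)^a\min(|n|,|n_1|,|n_2|).
\end{equation}

The spaces depend on two parameters $1\leq K\leq N$. Implicit constants never depend on them. The local existence time will be
\[
T=K^{-a-1},\quad\text{so that}\quad T^{1/2}=K^{-1-\gamma}.
\]
Define
\[
\langle\xi\rangle=\max(1,|\xi|/N),\qquad m(\xi)=\langle\xi\rangle^{-\gamma},\qquad\nu(\xi)=\min(1,K^{3/2}/|\xi|).
\]
We shall often use that
\begin{equation}\label{eq:mnu}
\min(|\xi|,K)\leq|\xi|\nu(\xi)\leq K^{3/2},\qquad m(\xi)^{-2}\lesssim(|\xi|/K)^{a-1}\ \text{ if }|\xi|\gtrsim K.
\end{equation}
For $\xi\neq0$ the modulation weight is $W(\xi,\sigma)=T|\sigma|\nu(\xi)\mu(\xi,\sigma)$, where
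\[
\mu(\xi,\sigma)=\begin{cases}m(\xi)\,m(\sigma/|\xi|^a),&|\sigma|\leq|\xi|^{a+1},\\ m(|\sigma/\xi|^{1/a})^2,&|\sigma|\geq|\xi|^{a+1}.\end{cases}
\]
Thus
\begin{equation}\label{eq:mu}
\mu(\xi,|\xi|^a\eta)=m(\xi)m(\eta),\qquad\mu(\eta,|\xi|^a\eta)=m(\xi)^2\qquad(0<|\eta|\leq|\xi|).
\end{equation}
As functions of $|\sigma|$, $\mu$ is nonincreasing and $W$ is nondecreasing, and $\mu(\xi,\sigma)\leq m(\xi)$. Each of $m,\nu,\mu,W$ changes by a bounded factor if its arguments do. In particular, $W(\xi,\sigma+\sigma')\lesssim W(\xi,\sigma)+W(\xi,\sigma')$.

For functions $f$ on $\R\times\Z$, let $\|f\|_q$ be the $L^q$-norm and let $\|f\|_S=\||f|*|f|\|_2^{1/2}$. Up to a constant, $\|f\|_S$ is the $L^4$-norm of the inverse Fourier transform of $|f|$. Set
\begin{align*}
\|f\|_{Z_0}&=T^{-1/2}\|f\|_2+K^{a/4}\|f\|_S,\qquad\|f\|_Z=\|f\|_{Z_0}+\|f\|_{\ell^2_nL^1_\tau},\\
\|f\|_Y&=\sup_{\|g\|_{Z_0}\leq1}\|fg\|_1+T^{1/2}\|\nu f\|_2 .
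\end{align*}
All these norms are monotone in $|f|$. The norms of $Z_0$ and $Z$, and the first term of the $Y$-norm, are invariant under translations and under $\zeta\mapsto-\zeta$.

Data, solutions and nonlinearities are measured in the Banach spaces of complex-valued functions with vanishing mean given by
\[
\|u_0\|_{\cH}=\|m(D_x)u_0\|_{H^0},\quad\|u\|_X=\|m\tilde u\|_Z+T^{-1/2}\|W\tilde u\|_2,\quad\|g\|_{\cN}=\|m\tilde g\|_Y .
\]
The $\ell^2L^1$-component gives $X\subset C(\R,\cH)$ and $\sup_t\|u(t)\|_{\cH}\leq\|u\|_X$. Also
\begin{equation}\label{eq:H}
\|f\|_{H^{-\gamma}}\leq\|f\|_{\cH}\leq N^\gamma\|f\|_{H^{-\gamma}}.
\end{equation}

A \emph{doubling weight} is a nondecreasing function $p:[1,\infty)\to[1,\infty)$ with $p(2\xi)\leq C_pp(\xi)$. We set $\|u\|_{X_p}=\|p(D_x)u\|_X$, and define $\cH_p$ and $\cN_p$ likewise.

\section{Linear and bilinear estimates}\label{sec:linear}

We begin with Bourgain's $L^4$-estimate for the present dispersion relation (cf.\ \cite{Bourgain} and \cite[Lemma~3.1]{Schippa}).

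\begin{lemma}\label{lem:L4}
Let $b_0=\frac{a+2}{4(a+1)}<\frac12$. Then $\|f\|_{Z_0}\lesssim T^{-1/2}\|(1+T|\sigma|)^{b_0}f\|_2$.
\end{lemma}

\begin{proof}
Since $K^{a/4}=T^{b_0-1/2}$ and $T\leq1$, it suffices to show $\|f\|_S\lesssim\|(1+|\sigma|)^{b_0}f\|_2$. By reflection we may suppose that $f\geq0$ is supported in $n\geq0$. Let $f_\Lambda$ be the dyadic piece with $1+|\sigma|\sim\Lambda$, and let $\Lambda_1\leq\Lambda_2$.

On $[0,n]$ the function $\xi\mapsto\omega(\xi)+\omega(n-\xi)$ has second derivative $\gtrsim n^{a-1}$. Hence the number of integers in $[0,n]$ which it maps into a given interval of length $O(\Lambda_2)$ is
\[
\lesssim1+\min\big(n,(\Lambda_2n^{1-a})^{1/2}\big)\lesssim\Lambda_2^{1/(a+1)}.
\]
The Cauchy-Schwarz inequality gives
\[
\|f_{\Lambda_1}*f_{\Lambda_2}\|_2\lesssim(\Lambda_1/\Lambda_2)^{1/2-b_0}(\Lambda_1\Lambda_2)^{b_0}\|f_{\Lambda_1}\|_2\|f_{\Lambda_2}\|_2,
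\]
and Schur's test completes the proof.
\end{proof}

\begin{lemma}\label{lem:conv}
For nonnegative functions on $\R\times\Z$ we have
\begin{align}
\|f*g\|_Z&\leq\|f\|_1\|g\|_Z,\label{eq:c1}\\
\|f*g\|_2&\leq K^{-a/2}\|f\|_Z\|g\|_Z,\label{eq:c2}\\
\|f*g\|_2&\leq\|f\|_{\ell^1L^2}\|g\|_Z,\label{eq:c3}\\
\|f\|_Y&\leq2T^{1/2}\|f\|_2,\label{eq:c4}\\
\|f*g\|_Y&\lesssim K^{-\gamma}\|f\|_2\|g\|_Z,\label{eq:c5}\\
\|f_1*f_2*f_3\|_Y&\lesssim K^{-2\gamma}\|f_1\|_Z\|f_2\|_Z\|f_3\|_Z.\label{eq:c6}
\end{align}
\end{lemma}

\begin{proof}
The first four estimates follow from the inequalities of Minkowski, H\"older and Young; \eqref{eq:c2} holds even with $Z_0$ in place of $Z$. By duality, this bounds the first term of $\|f*g\|_Y$ by $K^{-a/2}\|f\|_2\|g\|_Z$, and $a/2>\gamma$. The second term is at most
\[
T^{1/2}\|\nu\|_{\ell^2}\|f*g\|_{\ell^\infty L^2}\lesssim K^{-1-\gamma}K^{3/4}\|f\|_2\|g\|_{\ell^2L^1}.
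\]
This proves \eqref{eq:c5}. Combining it with \eqref{eq:c2} gives \eqref{eq:c6}.
\end{proof}

Fix a real function $\chi\in C_c^\infty(\R)$ which equals $1$ on $[-1,1]$, and set
\[
\cS(w_0,g)(t)=\chi(t/T)\Big(e^{-t\partial_xD_x^a}w_0+\int_0^te^{-(t-t')\partial_xD_x^a}g(t')\,dt'\Big).
\]

\begin{lemma}\label{lem:Duhamel}
We have $\|\cS(w_0,g)\|_X\lesssim\|w_0\|_{\cH}+\|g\|_{\cN}$.
\end{lemma}

\begin{proof}
For $0\leq b<1/2$, recall from \cite[Lemma~2.1]{GTV} the estimate
\[
\Big\|\chi(t)\int_0^tf\Big\|_{H^{1-b}(\R)}\lesssim\|f\|_{H^{-b}(\R)}.
\]
Let $w=\cS(w_0,g)$. Rescaling time, we find for every $n$
\[
T^{-1/2}\|(1+T|\sigma|)^{1-b}\tilde w(\cdot,n)\|_{L^2}\lesssim|(w_0)_n|+T^{1/2}\|(1+T|\sigma|)^{-b}\tilde g(\cdot,n)\|_{L^2}.
\]
First take $b=b_0$, multiply by $m(n)$ and sum in $\ell^2$. By the dual of Lemma \ref{lem:L4}, the right-hand side is $\lesssim\|w_0\|_{\cH}+\|g\|_{\cN}$. The left-hand side controls $\|m\tilde w\|_Z$ because $1-b_0>1/2>b_0$. Next take $b=0$ and multiply by $\nu(n)m(n)$. Since $\mu\leq m$, this bounds $T^{-1/2}\|W\tilde w\|_2$.
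\end{proof}

\section{Gauge transform and nonlinear estimates}\label{sec:gauge}

This section is devoted to the following local result.

\begin{proposition}\label{prop:local}
Let $p$ be a doubling weight. There are $\delta\in(0,1)$ and $C_*\geq1$, depending only on $a$ and $C_p$, and a holomorphic mapping
\[
\{\|u_0\|_{\cH_p}<\delta K^{2\gamma}\}\to X_p,\qquad u_0\mapsto u,
\]
with Lipschitz constant $C_*$ which sends $0$ to $0$. If $u_0$ is real and smooth, then the smooth solution to \eqref{eq:dgBO} exists on $[-T,T]$ and coincides there with $u$.
\end{proposition}

A multilinear operator has \emph{kernel} $\mathsf k$ if the Fourier transform of its output at $\zeta$ is the integral of $\mathsf k\prod_i\tilde u_i(\zeta_i)$ over $\sum_i\zeta_i=\zeta$. We call a finite sum of multilinear operators \emph{small} if each term has some degree $d\geq2$ and norm $\lesssim K^{-2\gamma(d-1)}$.

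All estimates below involve only $|\mathsf k|$ and $|\tilde u_i|$. This has two consequences. First, the proofs apply with different functions in different slots, so we may write $u$ in all of them. Second, it suffices to treat $p=1$, because $p(|n|)\lesssim\prod_ip(|n_i|)$ for $n=\sum_in_i$. In the proofs we normalize $\|u\|_X=1$ and write
\begin{equation}\label{eq:vV}
v=m|\tilde u|,\qquad V=W|\tilde u|,\qquad\text{so that}\quad\|v\|_Z\leq1,\quad\|V\|_2\leq T^{1/2}.
\end{equation}

Let $J=\lceil1/\gamma\rceil$ and $c_0=1/(10J)$. Choose a smooth function $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,c_0/2]$ and $\theta=0$ on $[c_0,\infty)$. For $\zeta=(\tau,k)$ and $k,n\neq0$ define
\begin{gather*}
\theta_n(\zeta)=\theta\Big(\frac{K+|k|+|\tau/k|^{1/a}}{|n|}\Big),\qquad\pi_n(\zeta)=(n+k)\theta_n(\zeta),\\
d_n(\zeta)=\tau+\omega(n+k)-\omega(n).
\end{gather*}
On the support of $\theta_n$ we have $|n|\geq K$, $|k|\leq c_0|n|$ and $|\tau|\leq c_0|k||n|^a$. Hence $|d_n(\zeta)|\sim|k||n|^a$ there. Differentiating in $n$ also shows that
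\begin{equation}\label{eq:Lip}
|\pi_{n'}(\zeta)-\pi_n(\zeta)|\lesssim|n'-n|\qquad(nn'>0).
\end{equation}
Define $U_n$ and $\phi_n$ by $\tilde U_n=\pi_n\tilde u$ and $\tilde\phi_n=\pi_n\tilde u/d_n$. The paraproduct and the gauge transform are
\[
\Pi_uw=i\sum_nU_n\,w_n(t)e^{inx},\qquad\cG_uw=\sum_n\sum_{j=0}^J\frac{\phi_n^j}{j!}\,w_n(t)e^{inx}.
\]
Although $\phi_n$ depends on $u$ at all times, $\cG_u$ acts on $w$ locally in time.

\begin{lemma}\label{lem:gauge}
We have $(\cL-\Pi_u)\cG_uw=\cG_u\cL w+R_uw$, where $(u,w)\mapsto R_uw$ is small from $X\times X$ to $\cN$. The mapping $(u,w)\mapsto(\cG_u-I)w$ is small from $X\times X$ to $X$, and from $X\times\cN$ to $\cN$.
\end{lemma}

\begin{proof}
Let $(\tau,n)$ be the frequency of $w$, with modulation $\sigma$, and let $\zeta_i=(\tau_i,k_i)$ be the frequencies of $u$. The $j$th term of $\cG_uw$ has kernel
\[
\mathsf g_j=\frac1{j!}\prod_{i=1}^j\frac{\pi_n(\zeta_i)}{d_n(\zeta_i)}.
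\]
Its output has spatial frequency $n'=n+\sum_ik_i$, with $|n'-n|\leq|n|/10$. Its modulation is
\[
\sigma'=\sigma+\sum_id_n(\zeta_i)+\Delta,\qquad\Delta=\omega(n')-\omega(n)-\sum_i\big(\omega(n+k_i)-\omega(n)\big).
\]
Write $\Delta$ as the sum over $l$ of the second differences of $\omega$ at $n$ with increments $k_l$ and $k_1+\dots+k_{l-1}$. This gives
\begin{equation}\label{eq:Delta}
|\Delta|\lesssim|n|^{a-1}\sum_{i<l}|k_ik_l|.
\end{equation}

Multiplication by $i\sigma'$ yields
\[
\cL\cG_uw=\cG_u\cL w+i\sum_n\sum_{j=0}^{J-1}U_n\frac{\phi_n^j}{j!}w_ne^{inx}+R^1,
\]
where $R^1$ has the kernels $i\Delta\mathsf g_j$, $2\leq j\leq J$. Similarly,
\[
\Pi_u\cG_uw=i\sum_n\sum_{j=0}^{J}U_n\frac{\phi_n^j}{j!}w_ne^{inx}+R^2,
\]
where $R^2$ has the kernels $i(\pi_{n'}(\zeta_0)-\pi_n(\zeta_0))\mathsf g_j$, $1\leq j\leq J$. So the identity holds with $R_uw=R^1-R^2-R^3$, where $R^3$ has kernel $i\pi_n(\zeta_0)\mathsf g_J$.

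In all terms to be estimated we have $|n|\geq K$ and $|k_i|\leq|n|$, and the output frequency is comparable to $n$. Thus the weights $m$ and $\nu$ can be moved from the output to $w$. Put $\alpha(\tau,k)=|\tilde u(\tau,k)|/|k|$. As $\gamma<1/2$, we have $\|\alpha\|_1\leq\||k|^{\gamma-1}\|_{\ell^2}\|v\|_Z\lesssim1$. Furthermore,
\begin{equation}\label{eq:phi}
|\tilde\phi_n|\lesssim|n|^{-2\gamma}\alpha\leq K^{-2\gamma}\alpha,\qquad|k\tilde\phi_n|\lesssim|n|^{-2\gamma}m(k)^{-1}v.
\end{equation}
By the first bound and translation invariance, each factor $\phi_n$ can be absorbed into $w$ at the cost of $O(K^{-2\gamma})$. This proves the claims on $\cG_u-I$, except for the $W$-component of the $X$-norm.

For that component, note that $|\sigma'|\lesssim|\sigma|+|n|^a\max_i|k_i|$. Therefore
\[
W(n',\sigma')\lesssim W(n,\sigma)+\sum_iW(n,|n|^ak_i).
\]
The first term is handled by absorbing all factors $\phi_n$. For the others, \eqref{eq:mnu}, \eqref{eq:mu} and \eqref{eq:phi} give
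\[
W(n,|n|^ak_i)|\tilde\phi_n(\zeta_i)|\lesssim T|n|\nu(n)m(n)v(\zeta_i)\leq TK^{3/2}m(n)v(\zeta_i).
\]
By \eqref{eq:c2} this factor costs $T^{1/2}K^{3/2}K^{-a/2}=K^{-2\gamma}$. The remaining $j-1$ factors are absorbed.

Consider $R^1$ and $R^2$. By \eqref{eq:Delta}, \eqref{eq:Lip} and the second bound in \eqref{eq:phi}, each term contains two factors of $u$ which together are bounded by
\[
|n|^{-2\gamma}m(n)^{-2}\,v(\zeta_i)v(\zeta_l)\lesssim K^{-2\gamma}v(\zeta_i)v(\zeta_l).
\]
For $R^2$ one of the two is the factor with frequency $\zeta_0$. We absorb the remaining factors and apply \eqref{eq:c6}, which gains another $K^{-2\gamma}$. So $R^1$ and $R^2$ are small.

Finally, $2\gamma J\geq2$ implies $|n|^{1-2\gamma J}m(n)^{-1}\lesssim K^{1-2\gamma J}$. Hence $m|\tilde R^3|\lesssim K^{1-2\gamma J}\,v*\alpha^{*J}*(m|\tilde w|)$. By \eqref{eq:c4}, \eqref{eq:c2} and \eqref{eq:c1}, the norm of $R^3$ is
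\[
\lesssim K^{1-2\gamma J}T^{1/2}K^{-a/2}\leq K^{-2\gamma(J+1)}.\qedhere
\]
\end{proof}

We turn to the interactions which are not contained in the paraproduct.

\begin{lemma}\label{lem:rest}
There are quadratic mappings $F$ and $h$ such that
\begin{equation}\label{eq:dec}
Q(u)=\Pi_uu+F(u)+\cL h(u)
\end{equation}
for $u\in X$ with $\|n\tilde u\|_1<\infty$. The mappings $F:X\to\cN$, $h:X\to X$ and $u\mapsto\Pi_uh(u):X\to\cN$ are small.
\end{lemma}

\begin{proof}
The symmetrized kernel of $Q(u)-\Pi_uu$ is
\[
\tfrac{i}{2}n\big(1-\theta_{n_2}(\zeta_1)-\theta_{n_1}(\zeta_2)\big),\qquad n=n_1+n_2.
\]
It is $O(|n|)$. Label the frequencies so that $|n_1|\leq|n_2|$; then $\theta_{n_1}(\zeta_2)=0$. Let $C_0=8/c_0$. We distinguish four regions:
\begin{enumerate}
\item[I:] $|n_2|\leq C_0K$;
\item[II:] $|n_2|>C_0\max(K,|n_1|)$;
\item[III:] $C_0K<|n_2|\leq C_0|n_1|$ and $\max(|\sigma_1|,|\sigma_2|)\geq|\Omega|/4$;
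\item[IV:] $C_0K<|n_2|\leq C_0|n_1|$ and $\max(|\sigma_1|,|\sigma_2|)<|\Omega|/4$.
\end{enumerate}
Let $F$ be the contribution of the first three regions. Let $h$ be the contribution of the fourth, with the kernel divided by $i\sigma$. Then \eqref{eq:dec} holds.

\textbf{Case I.} Here $m\sim1$ at all three frequencies. By \eqref{eq:c4} and \eqref{eq:c2} the contribution to $\|F\|_{\cN}$ is $\lesssim KT^{1/2}K^{-a/2}\leq K^{-2\gamma}$.

\textbf{Case II.} The kernel vanishes unless $\theta_{n_2}(\zeta_1)\neq1$. This forces $|\tau_1/n_1|^{1/a}\geq c_0|n_2|/4\geq2|n_1|$, and hence $|\sigma_1|\geq|\tau_1|/2\gtrsim|n_1||n_2|^a$. By \eqref{eq:mu} and \eqref{eq:mnu},
\[
W(n_1,\sigma_1)\gtrsim T|n_1|\nu(n_1)|n_2|^am(n_2)^2\gtrsim K^{-2}\min(|n_1|,K)|n_2|.
\]
Since $|n|\sim|n_2|$, the contribution to $m|\tilde F|$ is
\[
\lesssim KV*v+K^2(|n_1|^{-1}V)*v.
\]
By \eqref{eq:c5}, the first term has $Y$-norm $\lesssim K^{1-\gamma}T^{1/2}=K^{-2\gamma}$. For the second, note that $\||n_1|^{-1}V\|_{\ell^1L^2}\lesssim T^{1/2}$. So \eqref{eq:c4} and \eqref{eq:c3} give the bound $K^2T=K^{-2\gamma}$.

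\textbf{Case III.} Now $|n_1|\sim|n_2|\gtrsim|n|$, and $|\Omega|\sim|n||n_2|^a$ by \eqref{eq:res}. We may suppose that $|\sigma_1|\gtrsim|n||n_2|^a$, the other case being symmetric. By \eqref{eq:mu} and \eqref{eq:mnu},
\[
W(n_1,\sigma_1)\gtrsim T|n||n_2|^a\nu(n_2)m(n_2)m(n)\gtrsim K^{-1}|n|\frac{m(n)}{m(n_2)}.
\]
The contribution to $m|\tilde F|$ is thus $\lesssim KV*v$, which was estimated in Case II.

\textbf{Case IV.} Here $|\sigma|\sim|\Omega|\sim|n||n_2|^a$, so the kernel of $h$ is $O(|n_2|^{-a})$. The integrand defining $\tilde h$ is therefore bounded by a constant times
\begin{equation}\label{eq:h}
|n_2|^{-a}m(n_2)^{-2}v(\zeta_1)v(\zeta_2)\lesssim K^{-2\gamma}|n_2|^{-1}v(\zeta_1)v(\zeta_2).
\end{equation}
As $\||n_2|^{-1}v\|_1\lesssim1$, \eqref{eq:c1} gives $\|m\tilde h\|_Z\lesssim K^{-2\gamma}$. Next, \eqref{eq:mu} gives $W(n,\sigma)\sim T|n|\nu(n)|n_2|^am(n_2)^2$. Hence $W|\tilde h|\lesssim TK^{3/2}v*v$, and \eqref{eq:c2} yields $T^{-1/2}\|W\tilde h\|_2\lesssim K^{-2\gamma}$.

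It remains to estimate $\Pi_uh$. The new factor of $u$ has a frequency $\zeta_0=(\tau_0,k_0)$ with $|k_0|\leq c_0|n|$. So $m(n+k_0)\lesssim m(k_0)$ and $|\pi_n(\zeta_0)|\lesssim|n_2|$. By \eqref{eq:h} we obtain $m|\widetilde{\Pi_uh}|\lesssim K^{-2\gamma}v*v*v$. Now \eqref{eq:c6} gives the bound $K^{-4\gamma}$.
\end{proof}

\begin{remark}\label{rem:Q}
The right-hand side of \eqref{eq:dec} is continuous from $X$ to distributions, since each Fourier coefficient of $\Pi_uu$ is a finite sum. Moreover, $P_{\leq\Lambda}u\to u$ in $X$ as $\Lambda\to\infty$, where $P_{\leq\Lambda}$ projects onto $|n|\leq\Lambda$. Hence $Q(u):=\lim_{\Lambda\to\infty}Q(P_{\leq\Lambda}u)$ exists for all $u\in X$ and satisfies \eqref{eq:dec}. The rough solutions constructed below solve \eqref{eq:dgBO} in this sense.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $(r,g)\in X_p\times\cN_p$ put
\[
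w=\cS(u_0-r(0),g),\qquad u=w+r,
\]
and consider the system
\begin{equation}\label{eq:fix}
\left\{\begin{array}{cl}
r&=(\cG_u-I)w+h(u),\\
g&=F(u)+\Pi_uh(u)-R_uw-(\cG_u-I)g.
\end{array}\right.
\end{equation}
By Lemmas \ref{lem:Duhamel}, \ref{lem:gauge} and \ref{lem:rest}, the right-hand side is a small polynomial in $(u_0,r,g)$. On the set where $\|u_0\|_{\cH_p}$ and $\|(r,g)\|$ are at most $\delta K^{2\gamma}$, it therefore has size $O(\delta^2K^{2\gamma})$ and Lipschitz constant $O(\delta)$.

For small $\delta$, the contraction principle gives a unique solution in the ball $\|(r,g)\|\leq\delta K^{2\gamma}$. It is Lipschitz continuous in $u_0$ and vanishes for $u_0=0$. It is holomorphic in $u_0$, being a uniform limit of polynomials. All kernels satisfy $\mathsf k(-\,\cdot)=\overline{\mathsf k}$, so $u$ is real if $u_0$ is.

Clearly $u(0)=u_0$. The system \eqref{eq:fix} says that
\[
u=\cG_uw+h(u),\qquad\cG_ug=F(u)+\Pi_uh(u)-R_uw.
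\]
Consequently,
\[
\cL u-Q(u)=(\cL-\Pi_u)\cG_uw-\Pi_uh(u)-F(u)=\cG_u(\cL w-g).
\]
This vanishes for $|t|<T$, because $\cL w=g$ there and $\cG_u$ acts locally in time.

Finally, let $u_0$ be real and smooth. We may suppose that $\delta$ was chosen to work for the doubling constant $8C_p$. Let $p'(\xi)=p(\xi)\max(1,\xi/\Lambda)^3$. For large $\Lambda$ we have $\|u_0\|_{\cH_{p'}}<\delta K^{2\gamma}$. The fixed point for $p'$ lies in the ball for $p$, so the two fixed points agree. Hence $u\in C_tH^2$, and the classical theory gives the last claim.
\end{proof}

With $p=1$ and $N=K$ we have $\|u_0\|_{\cH}\leq\|u_0\|_{H^0}$. Proposition \ref{prop:local} and conservation of the $L^2$-norm then show that smooth solutions are global.

\section{Energy estimates}\label{sec:energy}

The globalization rests on the following a priori bound.

\begin{proposition}\label{prop:apriori}
Let $R\geq1$. Every smooth real solution with vanishing mean and $\|u(0)\|_{H^{-\gamma}}\leq R$ satisfies
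\[
\|u(t)\|_{H^{-\gamma}}\leq C(R)(1+|t|)\qquad(t\in\R).
\]
\end{proposition}

Let $M(\xi)=M_0(\xi/N)$, where $M_0$ is smooth, even and positive, equals $1$ on $[-1,1]$, and equals $|\xi|^{-2\gamma}$ for $|\xi|\geq2$. Then $M\sim m^2$. With $f(\xi)=\xi M(\xi)$, define
\[
b(x,y)=\frac{f(x+y)-f(x)-f(y)}{\omega(x+y)-\omega(x)-\omega(y)}.
\]
This function is even, and invariant under permutations of $x$, $y$ and $z=-x-y$.

Write $\Lambda_d(\mathsf k)=\sum_{n_1+\dots+n_d=0}\mathsf k\,u_{n_1}\cdots u_{n_d}$, where all $n_i\neq0$. The modified energy is
\[
E=\sum_nM(n)|u_n|^2-\tfrac13\Lambda_3(b(n_1,n_2)).
\]
The time derivative of the quadratic part is $-\frac i3\Lambda_3(\sum_jf(n_j))$. It is cancelled by the contribution of the linear flow to the derivative of the cubic part. After symmetrization there remains
\begin{equation}\label{eq:dE}
\frac{dE}{dt}=\frac i{12}\Lambda_4(M_4),\qquad M_4=\sum_{j<l}(n_j+n_l)b(n_j,n_l).
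\end{equation}

\begin{lemma}\label{lem:b}
The function $b$ extends to a $C^1$-function on $\R^2\setminus\{0\}$. Let $|y|\leq|x|,|z|$ and $\Lambda=\max(|x|,|z|)$. Then $b=0$ if $\Lambda\leq N$, and
\[
|b|\lesssim\Lambda^{-a},\qquad|\partial_xb|\lesssim\Lambda^{-a-1},\qquad|\nabla b|\lesssim\frac{\Lambda^{-a}}{\max(N,|y|)}.
\]
If $|y|\sim\Lambda$, then $|\nabla^2b|\lesssim\Lambda^{-a-2}$.
\end{lemma}

\begin{proof}
We have
\[
b(x,y)=\frac{\int_0^1f'(x+ty)\,dt-M(y)}{\int_0^1\omega'(x+ty)\,dt-|y|^a}.
\]
The numbers $x$ and $x+y$ have the same sign, so $|x+ty|\geq\max(|y|,\Lambda/2)$. As $\omega'(\xi)=(a+1)|\xi|^a$, the denominator is $\sim\Lambda^a$. The claims follow by differentiation, using $|f^{(j)}(\xi)|\lesssim|\xi|^{1-j}$ and $|M^{(j)}(\xi)|\lesssim\max(N,|\xi|)^{-j}$.
\end{proof}

Estimate the two highest frequencies in $\ell^2$ and the lowest one in $\ell^1$. Lemma \ref{lem:b} then gives
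\begin{equation}\label{eq:cubic}
|\Lambda_3(b)|\lesssim N^{-a}\|\langle n\rangle^{\gamma-1}\|_{\ell^2}\|u\|_{\cH}^3\lesssim N^{1/2-a}\|u\|_{\cH}^3.
\end{equation}

For $n_1+\dots+n_4=0$ let $\Omega_4=\sum_j\omega(n_j)$. Let $n_1^*\geq\dots\geq n_4^*$ be the decreasing rearrangement of the $|n_j|$, and set $N_1=\max(N,n_1^*)$ and $N_3=\max(N,n_3^*)$. Note that $M_4=0$ if $n_1^*\leq N/2$. The mean value theorem gives $|\Omega_4|\lesssim N_1^aN_3$.

\begin{lemma}\label{lem:M4}
We have $|M_4|\lesssim N_1^{-a}N_3^{-a}|\Omega_4|$.
\end{lemma}

\begin{proof}
Let $y_j=n_1+n_{j+1}$ for $j=1,2,3$. By symmetry we may suppose that $|y_1|\leq|y_2|\leq|y_3|$. We may also suppose that $n_1^*>N/2$, so that $|y_3|\sim N_1$.

We have $2n_1=y_1+y_2+y_3$ and $2n_{j+1}=2y_j-y_1-y_2-y_3$. Since $\omega$ is odd, $2\Omega_4$ is a third central difference of $\omega$:
\[
\Omega_4=\frac{y_1y_2y_3}2\int_{[-1/2,1/2]^3}\omega'''(t\cdot y)\,dt.
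\]
Here $\omega'''(\xi)=(a+1)a(a-1)|\xi|^{a-2}$ is positive and locally integrable. Hence
\begin{equation}\label{eq:O4}
|\Omega_4|\gtrsim|y_1y_2|N_1^{a-1}.
\end{equation}
Put $\beta(y,x)=b(x,y-x)$. Grouping complementary pairs gives
\begin{equation}\label{eq:M4}
M_4=y_1[\beta(y_1,n_1)-\beta(y_1,-n_3)]+\sum_{j=2,3}y_j[\beta(y_j,n_1)-\beta(y_j,-n_2)].
\end{equation}

\textbf{Case A.} $|y_2|\leq|y_3|/10$. The numbers $n_1$, $-n_2$, $-n_3$ lie within $|y_3|/10$ of $y_3/2$. In the terms with $y_1$ and $y_2$, the fixed argument of $\beta$ is the lowest of the three frequencies. So $|\partial_x\beta|\lesssim N_1^{-a-1}$, and these terms are $O(|y_1y_2|N_1^{-a-1})$.

The function $x\mapsto\beta(y_3,y_3/2+x)$ is even, and its second derivative is $O(N_1^{-a-2})$ for $|x|\leq|y_2|$. In \eqref{eq:M4} it is evaluated at $(y_2\pm y_1)/2$. Thus the last term is also $O(|y_1y_2|N_1^{-a-1})$. Now \eqref{eq:O4} proves the claim.

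\textbf{Case B.} $|y_2|>|y_3|/10$. By \eqref{eq:O4} it suffices to show $|M_4|\lesssim|y_1|N_3^{-a}$. The first term of \eqref{eq:M4} obeys this bound, since every pair contains one of the three highest frequencies. For $j=2,3$ we have $|y_j|\sim N_1$, and we claim that
\begin{equation}\label{eq:diff}
|\beta(y_j,n_1)-\beta(y_j,-n_2)|\lesssim|y_1|N_1^{-a}N_3^{-1}.
\end{equation}
This suffices because $N_1^{1-a}N_3^{-1}\leq N_3^{-a}$.

If $|y_1|\geq N_3/4$, then \eqref{eq:diff} follows from $|\beta|\lesssim N_1^{-a}$. If $N_3=N$, it follows from the gradient bound in Lemma \ref{lem:b}. Otherwise $n_3^*=N_3>4|y_1|$. Since $|n_1+n_2|=|n_3+n_4|=|y_1|$, all $|n_i|$ are then at least $3N_3/4$. For $x$ between $-n_2$ and $n_1$ we obtain $|x|,|y_j-x|\geq N_3/2$, and the gradient bound again gives \eqref{eq:diff}.
\end{proof}

Fix a nonnegative function $\varphi\in C_c^\infty((-1/2,1/2))$ with integral $1$.

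\begin{lemma}\label{lem:quartic}
If $K^{3/2}\leq N\leq K^2$, then
\[
\Big|\int\varphi(t/T)\Lambda_4(M_4)(t)\,dt\Big|\lesssim N^{1-2a}\|u\|_X^4.
\]
\end{lemma}

\begin{proof}
Let $\|u\|_X=1$ and recall \eqref{eq:vV}. Let $\psi$ be the modulus of the Fourier transform of $\varphi(t/T)$. Then $\|\psi\|_{L^1}\lesssim1$ and $|\tau|\psi(\tau)\lesssim1$. We have to bound the integral of
\[
\psi(\tau_0)|M_4|\prod_{j=1}^4|\tilde u(\zeta_j)|\quad\text{over}\quad\sum_{j=0}^4\tau_j=0,\quad\sum_{j=1}^4n_j=0.
\]
We may suppose that $|n_1|\geq\dots\geq|n_4|$ and $|n_1|>N/2$. Put $\ell_1=N_1/N$ and $\ell_3=N_3/N=\langle n_3\rangle$. Lemma \ref{lem:M4} reads $|M_4|\lesssim N^{-2a}(\ell_1\ell_3)^{-a}|\Omega_4|$. Since $\Omega_4=\tau_0+\sum_j\sigma_j$, one of these five summands has modulus at least $|\Omega_4|/5$.

Suppose first that this is $\tau_0$. Then $\psi(\tau_0)|\Omega_4|\lesssim1$. Also $\prod_jm(n_j)^{-1}\leq(\ell_1\ell_3)^{2\gamma}$. So the integrand is
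\[
\lesssim N^{-2a}\langle n_3\rangle^{-1}\langle n_4\rangle^{-1}\prod_jv(\zeta_j).
\]
We use the $\ell^2L^1$-norm of $v$ and $\|\langle n\rangle^{-1}\|_{\ell^2}\lesssim N^{1/2}$, and obtain the bound $N^{1-2a}$.

Suppose next that $|\sigma_j|\geq|\Omega_4|/5$. The monotonicity of $W$ and $\mu$, together with $|\Omega_4|\lesssim N_1^aN_3$, gives
\[
|\Omega_4||\tilde u(\zeta_j)|\lesssim\frac{V(\zeta_j)}{T\nu(n_j)\mu(n_j,N_1^aN_3)}.
\]
Set $B=N^{1-2a}T^{-1}K^{-3/2}$.

\textbf{Case A.} $j\in\{1,2\}$. Then $|n_j|\sim N_1$. Since $N\geq K^{3/2}$,
\[
\nu(n_j)^{-1}\lesssim\ell_1NK^{-3/2},\qquad\mu(n_j,N_1^aN_3)^{-1}\sim(\ell_1\ell_3)^\gamma,\qquad\prod_{i\neq j}m(n_i)^{-1}\leq\ell_1^\gamma\ell_3^{2\gamma}.
\]
The powers of $\ell_1$ cancel, and the integrand is
\[
\lesssim B\langle n_3\rangle^{\gamma-1}\psi(\tau_0)V(\zeta_j)\prod_{i\neq j}v(\zeta_i).
\]
We estimate $\psi$ and $\langle n_3\rangle^{\gamma-1}v$ in $L^1$, the latter by $O(N^{1/2})$. We estimate $V$ and $v*v$ in $L^2$. By \eqref{eq:c2} the result is $\lesssim BN^{1/2}T^{1/2}K^{-a/2}$.

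\textbf{Case B.} $j\in\{3,4\}$. Then $|n_j|\leq N_3$, and
\begin{gather*}
\nu(n_j)^{-1}\leq\ell_3NK^{-3/2},\qquad\mu(n_j,N_1^aN_3)^{-1}=\ell_1^{2\gamma}(N_3/|n_j|)^{1-1/a},\\
\prod_{i\neq j}m(n_i)^{-1}\leq\ell_1^{2\gamma}\ell_3^\gamma.
\end{gather*}
We have $2\gamma<1$, $\gamma<1/a$ and $\ell_1\geq\ell_3\geq\langle n_j\rangle$. So the coefficient of $\psi(\tau_0)V(\zeta_j)\prod_{i\neq j}v(\zeta_i)$ is
\[
\lesssim B\ell_1^{2\gamma-1}\ell_3^{-\gamma}\Big(\frac{N_3}{|n_j|}\Big)^{1-1/a}\leq Bc(n_j),\qquad c(n)=\langle n\rangle^{\gamma-1/a}\Big(\frac N{|n|}\Big)^{1-1/a}.
\]
Since $1-1/a<1/2$ and $\gamma<1/2$, we have $\|c\|_{\ell^2(\Z\setminus\{0\})}\lesssim N^{1/2}$. Hence $\|cV\|_{\ell^1L^2}\lesssim N^{1/2}T^{1/2}$. We estimate $(cV)*v$ by \eqref{eq:c3} and $v*v$ by \eqref{eq:c2}. This gives the same bound as in Case A.

Finally, $BN^{1/2}T^{1/2}K^{-a/2}=N^{1-2a}N^{1/2}K^{-1}\leq N^{1-2a}$.
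\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\delta$ and $C_*$ be the constants of Proposition \ref{prop:local} for $p=1$. Let $C_1\geq2$ be a constant, depending only on $a$, to be fixed below. For large $N$ set $A=RN^\gamma$, so that $\|u(0)\|_{\cH}\leq A$ by \eqref{eq:H}. Define $K$ by
\[
\delta K^{2\gamma}=2C_*C_1A.
\]
Then $K$ is a multiple of $N^{1/2}$, and $K^{3/2}\leq N\leq K^2$ for $N\geq N_0(R,C_1)$. We average the energy over the local time scale:
\[
\bar E(t)=\int E(t+Tt')\varphi(t')\,dt'.
\]

Suppose that $\|u(t)\|_{\cH}\leq C_1A$ at some time $t$. By Proposition \ref{prop:local}, the restriction of $u$ to $[t-T,t+T]$ has an extension with $X$-norm at most $C_*\|u(t)\|_{\cH}$. The proposition then also applies at every time $t'$ in this interval. Hence
\[
C_*^{-1}\|u(t)\|_{\cH}\leq\|u(t')\|_{\cH}\leq C_*\|u(t)\|_{\cH}.
\]
Note that $N^{1/2-a}A\to0$ as $N\to\infty$. After enlarging $N_0$, \eqref{eq:cubic} therefore gives $\bar E(t)\sim\|u(t)\|_{\cH}^2$, with constants depending only on $a$. Moreover, \eqref{eq:dE} and Lemma \ref{lem:quartic} yield
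\[
|\bar E'(t)|\lesssim K^{a+1}N^{1-2a}(C_1A)^4\leq C(R,C_1)N^{-\gamma}A^2.
\]

Thus, on any interval around $0$ on which $\|u\|_{\cH}\leq C_1A$, we have
\[
\|u(t)\|_{\cH}^2\leq C_2\big(1+C(R,C_1)N^{-\gamma}|t|\big)A^2,
\]
where $C_2\geq1$ depends only on $a$. Choose $C_1=2\sqrt{C_2}$. By continuity, $\|u(t)\|_{\cH}\leq C_1RN^\gamma$ for $|t|\leq N^\gamma/C(R,C_1)$. For given $t$, choose $N^\gamma\sim_R1+|t|$ and use \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s\geq-\gamma$, $T_*>0$ and a ball in $H^s_0$. By Proposition \ref{prop:apriori}, the nonzero smooth solutions with data in this ball satisfy $\|u(t)\|_{H^{-\gamma}}\leq R_0$ on $[-T_*,T_*]$ for some $R_0$.

For $|t_0|\leq T_*$ take $N=K$ and
\[
p(\xi)=1+\lambda\xi^{s+\gamma},\qquad\lambda=R_0/\|u(t_0)\|_{H^s}.
\]
The doubling constant $2^{s+\gamma}$ does not depend on $\lambda$, and $\|u(t_0)\|_{\cH_p}\leq2K^\gamma R_0$. Choose $K$ with $\delta K^\gamma>2R_0$. Proposition \ref{prop:local} gives
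\[
\|u(t)\|_{H^s}\leq\lambda^{-1}\|u(t)\|_{\cH_p}\leq2C_*K^\gamma\|u(t_0)\|_{H^s}\qquad(|t-t_0|\leq T).
\]
By iteration, $\|u(t)\|_{H^s}\leq R_1$ on $[-T_*,T_*]$, uniformly over the ball.

Now take $p(\xi)=\xi^{s+\gamma}$ and a new value $N=K$ with $\delta K^\gamma>2R_1$. Then $\|f\|_{H^s}\leq\|f\|_{\cH_p}\leq K^\gamma\|f\|_{H^s}$. So Proposition \ref{prop:local} provides a real analytic and Lipschitz continuous local flow on the ball of radius $2R_1$ in $H^s_0$. By density and continuity, its iterates starting from the original ball have norm at most $R_1$ up to time $T_*$. Composing finitely many of them gives the required extension of $S_{T_*}$.

The transformation $u(t,x)=c+v(t,x+ct)$ is continuous in $(c,v)$, which covers data with arbitrary mean.
\end{proof}

\section{Failure of uniform continuity and norm inflation}\label{sec:ill}

We start with norm inflation. The mechanism is the $High\times High\to Low$-interaction, as in \cite{BT,Molinet2012}. On the short time scale needed here, the conservation laws suffice to control the solution.

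\begin{proof}[Proof of Theorem \ref{thm:ill}(ii)]
Choose $0<\eta<\min(\gamma,-s-a/2)$. For large $\lambda\in\mathbb N$ let
\[
u_0=A\big(\cos\lambda x+\cos(\lambda+1)x\big),\qquad A=\lambda^{a/2+\eta}\leq\lambda^{a-1/2}.
\]
Then $\|u_0\|_{H^s}\to0$ as $\lambda\to\infty$. By Sobolev embedding and interpolation,
\[
\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3-1/a}\|u\|_{H^{a/2}}^{1/a}.
\]
Young's inequality and the conservation laws now give, for all times,
\[
\|u(t)\|_{H^{a/2}}^2+\|u(t)\|_{L^3}^3\lesssim\lambda^aA^2+A^{2+\frac{2a}{2a-1}}\lesssim\lambda^aA^2.
\]

The first Fourier coefficient $q=(u^2)_1$ of $u^2$ satisfies $q(0)=A^2/2$ and
\[
q'=-i\sum_{n\neq0,1}\big(\omega(n)-\omega(n-1)\big)u_nu_{1-n}+\tfrac{2i}3(u^3)_1.
\]
Hence $|q'|\lesssim\lambda^aA^2$. On the other hand, the first Fourier coefficient of $u$ solves $u_1'+iu_1=\frac i2q$ and vanishes at $t=0$. At time $t=c\lambda^{-a}$, with a small fixed $c>0$, we conclude that
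\[
\|u(t)\|_{H^s}\geq|u_1(t)|\gtrsim tA^2=c\lambda^{2\eta}\to\infty.\qedhere
\]
\end{proof}

For part (i) we use the dependence of the speed of travelling waves on their amplitude, in the spirit of \cite{KPV2001,CCT}.

\begin{proof}[Proof of Theorem \ref{thm:ill}(i)]
In view of (ii), we may suppose that $-a/2\leq s<-\gamma$. We look for a solution $U(x-ct)$ with
\[
U=\varepsilon\cos x+\varepsilon^2\Psi,\qquad c=1+\varepsilon^2\kappa,
\]
where $\Psi\in H^1$ is even and has frequencies $|n|\geq2$. Let $P_1$ and $P_{\geq2}$ project onto $|n|=1$ and $|n|\geq2$. The equation becomes
\[
\Psi=\tfrac12(D_x^a-1-\varepsilon^2\kappa)^{-1}P_{\geq2}(\cos x+\varepsilon\Psi)^2,\qquad\kappa\cos x=-P_1\big(\Psi\cos x+\tfrac\varepsilon2\Psi^2\big).
\]
At $\varepsilon=0$ this system is triangular, and its solution is
\[
\Psi=\frac{\cos2x}{4(2^a-1)},\qquad\kappa=-\frac1{8(2^a-1)}\neq0.
\]
The implicit function theorem gives a smooth branch $(U_\varepsilon,c_\varepsilon)$ for small $\varepsilon$. By the first equation, each $U_\varepsilon$ is smooth.

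For $\lambda\in\mathbb N$ and $A\in[R/2,R]$ put $\varepsilon=A\lambda^{-a-s}$, which tends to $0$ as $\lambda\to\infty$. By scaling,
\[
u^A(t,x)=\lambda^aU_\varepsilon(\lambda x-\lambda^{a+1}c_\varepsilon t)
\]
solves \eqref{eq:dgBO}. In $H^s$, uniformly in $t$ and $A$, it differs by $o(1)$ from $A\lambda^{-s}\cos(\lambda x-\lambda^{a+1}c_\varepsilon t)$. The latter function has norm $A/\sqrt2$. Moreover,
\[
|\partial_A(\lambda^{a+1}c_\varepsilon)|\sim A\lambda^{1-a-2s}\to\infty.
\]
Hence there is $A'=R-o(1)$ such that the phases of $u^R$ and $u^{A'}$ differ by $\pi$ at time $T_*$. Then $\|u^R(0)-u^{A'}(0)\|_{H^s}\to0$, whereas $\|u^R(T_*)-u^{A'}(T_*)\|_{H^s}\to\sqrt2R$.
\end{proof}

\end{document}
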